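\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath,amscd}
\usepackage[mathscr]{eucal}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmab}{Theorem}
\renewcommand{\thethmab}{\Alph{thmab}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\cdepth}{depth^{class}}
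\newcommand{\C}{\mathscr{C}}
\newcommand{\FI}{\mathscr{FI}}
\newcommand{\mi}{\mathfrak{m}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bP}{\mathbf{P}}

\title{Local Cohomology and the Betti Numbers of $\FI_G$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Li and Ramos bounded the regularity of an $\FI_G$-module by its local cohomology, and Nagpal, Sam and Snowden showed that the bound is attained. This locates the last row of the Betti table. We compute every row from the local cohomology complex, in an optimal range, for an arbitrary module over an arbitrary ring. We deduce an Auslander--Buchsbaum formula and a formula for all partial regularities, and we identify the Nagpal number with the growth rate of the Betti numbers. Over a field we also find the composition factors of the syzygies, and we classify the stable Betti tables of finitely generated modules.
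\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

Let $V$ be an $\FI_G$-module over a ring $k$, with homology $H_i(V)$ and local cohomology $H^i_\mi(V)$. Suppose for the moment that $k$ is commutative Noetherian, that $G$ is finite, and that $V$ is finitely generated and not $\sharp$-filtered. Li and Ramos \cite[Theorem F]{LR} proved that the depth, Nagpal number and regularity of $V$ (see Definition \ref{invariants}) satisfy
\begin{equation}\label{LRthm}
\begin{gathered}
\depth(V)=\min\{i\mid H^i_\mi(V)\neq0\},\qquad N(V)=1+\max_i\deg H^i_\mi(V),\\
\reg(V)\leqslant\max_i\,(\deg H^i_\mi(V)+i).
\end{gathered}
\end{equation}
Ramos \cite{R2} extended the theory to modules presented in finite degrees. Li and Ramos conjectured that the last inequality is an equality, and this was proved by Nagpal, Sam and Snowden \cite[Theorem 1.1]{NSS}. Bahran then gave an explicit homological degree from which the regularity is attained \cite{B1}, and expressed the regularity through the derivative functor \cite{B2}.

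Call the sequence of modules $H_{n-r}(V)_n$, $n>r$, the \emph{$r$-th row} of the homology of $V$. The results on regularity just quoted say which row is the last nonzero one, and from where on it is nonzero. They do not say what its entries are, and they do not address the earlier rows. The purpose of this paper is to replace them by a formula for all of the rows.

\subsection{A formula for the homology}

From now on $k$ is any nonzero ring, $G$ is any group, and modules satisfy no finiteness condition unless one is stated. The iterates of the shift functor form a complex
\[
\bA V:\quad 0\to V\to\Sigma V\to\Sigma^2V\to\cdots,
\]
whose differential is the alternating sum of the $j+1$ standard maps $\Sigma^jV\to\Sigma^{j+1}V$. We call it the \emph{shift complex}, and write $B^j(V)$ for its cohomology at $\Sigma^jV$. We will see that $B^j(V)$ depends only on the complex computing the local cohomology of $V$. In particular, there is a first quadrant spectral sequence
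\begin{equation}\label{introSS}
E_1^{p,q}=H^q_\mi(V)_{\ell+p}\Longrightarrow B^{p+q}(V)_\ell .
\end{equation}
Put $c(n,\ell)=\binom n\ell-\binom n{\ell-1}$.

\begin{thmab}\label{thmA}
Let $V$ be an $\FI_G$-module, and let $n>r\geqslant0$ satisfy
\begin{equation}\label{range}
n\geqslant\min\{\,2(r-\depth(V))+1,\ 2N(V)-3\,\},
\end{equation}
as is always the case when $n\geqslant 2r+1$. Then there is an isomorphism of $k$-modules
\begin{equation}\label{formula}
H_{n-r}(V)_n\cong\bigoplus_{0\leqslant\ell\leqslant\min\{r,\,n/2\}}\bigl(B^{r-\ell}(V)_\ell\bigr)^{\oplus c(n,\ell)} .
\end{equation}
\end{thmab}

Neither bound in \eqref{range} can be lowered, for any $k$, any $G$ and any finite depth (Proposition \ref{sharp}). In particular, \eqref{formula} holds for all $V$ if and only if $n\geqslant 2r+1$.

\subsection{Depth, the Nagpal number and regularity}

For $t\geqslant0$ define the \emph{partial regularity}
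\[
\rho_t(V)=\sup_{i\leqslant t}\,(\deg H^i_\mi(V)+i).
\]
The next theorem removes every hypothesis from \eqref{LRthm}, from the conjecture of Li and Ramos, and from their comparison of depth with classical depth \cite[Theorem B]{LR}. It also locates each invariant on the right hand side of \eqref{formula}.

\begin{thmab}\label{thmB}
Let $V$ be an $\FI_G$-module. Then, with infinite values allowed:
\begin{enumerate}
\item $\rho_t(V)=\sup_{i\leqslant t}(\deg B^i(V)+i)$ for every $t\geqslant0$;
\item $\depth(V)=\cdepth(V)=\inf\{i\mid H^i_\mi(V)\neq0\}=\inf\{i\mid B^i(V)\neq0\}$;
\item $N(V)=1+\sup_i\deg H^i_\mi(V)=1+\sup_i\deg B^i(V)$, unless $V$ is homology acyclic;
\item $\reg(V)=\sup_i(\deg H^i_\mi(V)+i)=\sup_i(\deg B^i(V)+i)$.
\end{enumerate}
\end{thmab}

Over a field, the two theorems combine to show that these invariants are visible in the growth of the rows. We give the zero polynomial degree $-\infty$.

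\begin{thmab}\label{thmC}
Let $k$ be a field, and assume that each $V_n$ is finite dimensional. Set
\[
P_r(x)=\sum_{\ell=0}^r\dim B^{r-\ell}(V)_\ell\cdot c(x,\ell),\qquad g_r=\deg P_r .
\]
Then $\dim H_{n-r}(V)_n=P_r(n)$ in the range of Theorem \ref{thmA}, and:
\begin{enumerate}
\item $\rho_t(V)=\sup\{r\mid g_r\geqslant r-t\}$ for every $t\geqslant 0$;
\item $\depth(V)=\inf_r\,(r-g_r)$;
\item $N(V)=1+\sup_r g_r$, unless $V$ is homology acyclic;
\item if $0\leqslant d\leqslant r$, and $H^q_\mi(V)_e=0$ whenever $e>d$ and $q+e\in\{r,r+1\}$, then
\[
P_r(x)=\dim H^{r-d}_\mi(V)_d\cdot\frac{x^d}{d!}+(\text{terms of degree}<d).
\]
\end{enumerate}
\end{thmab}

The equality of \cite{NSS} is the limit $t\to\infty$ of (1). Statement (4) applies to $d=\deg H^t_\mi(V)$ and $r=d+t$ whenever $\rho_{t-1}(V)<\rho_t(V)<\infty$, where $\rho_{-1}=-\infty$. Thus (1) and (4) are the counterparts of the theory of extremal Betti numbers and partial regularities over a polynomial ring \cite{BCP,T}. Statement (2) is an Auslander--Buchsbaum formula, in which growth rates replace the projective dimension. When $G$ is finite and $V$ is finitely generated, (3) says that $\dim H_i(V)$ is eventually a polynomial in $i$ of degree exactly $N(V)-1$. One cannot replace $\rho_t(V)$ by $\deg H^t_\mi(V)+t$ in (1), since the Betti numbers do not even determine whether $H^1_\mi(V)$ vanishes (Example \ref{limits}).

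\subsection{Stable Betti tables}

Write $G_n=G\wr\mathfrak S_n$. For a $kG_a$-module $W$, put $W\star\sgn_b=\Ind_{G_a\times G_b}^{G_{a+b}}(W\boxtimes\sgn)$. The formula \eqref{formula} has the following equivariant form.

\begin{thmab}\label{thmD}
Let $k$ and $V$ be as in Theorem \ref{thmC}, and let $n,r$ be as in Theorem \ref{thmA}. In the Grothendieck group of finite dimensional $kG_n$-modules,
\[
[H_{n-r}(V)_n]=\sum_{\ell=0}^r\bigl[B^{r-\ell}(V)_\ell\star\sgn_{n-\ell}\bigr]-\sum_{\ell=1}^r\bigl[\bigl(\Res^{G_\ell}_{G_{\ell-1}}B^{r-\ell}(V)_\ell\bigr)\star\sgn_{n-\ell+1}\bigr].
\]
\end{thmab}

When $kG_n$ is semisimple this determines the representation $H_{n-r}(V)_n$. In general the representations $B^j(V)_\ell$ do not determine it up to isomorphism (Example \ref{limits}). Finally, we find all the tables which occur.

\begin{thmab}\label{thmE}
Let $k$ be a field and let $G$ be finite. A sequence of polynomials $(P_r)_{r\geqslant0}$ comes from a finitely generated $\FI_G$-module if and only if almost all $P_r$ are zero and each $P_r$ is a nonnegative integer combination of $c(x,0),\dots,c(x,r)$.
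\end{thmab}

\begin{remark}
The multiplicities $c(n,\ell)$ come from the work of Patzt and Wiltshire-Gordon. They prove that an $\FI$-module $X$ presented in degrees $\leqslant d$ satisfies $X_n\cong\bigoplus_{\ell\leqslant d}A_\ell^{\oplus c(n,\ell)}$ for $n\geqslant2d-1$ and suitable modules $A_\ell$ \cite[Theorem A]{PW}. Theorem \ref{decomp} below is a chain level, Koszul dual version of the basis theorem behind their result; we prove it independently by a short induction. Over a field the dual of a row is an $\FI$-module up to a sign twist, so the eventual shape of $P_r$ could also be deduced from \cite{PW}. What we add is the identification of the coefficients, their link with local cohomology, the range \eqref{range}, and the consequences above. For finitely generated $\FI$-modules in characteristic $0$, linear strands and depth were analyzed by Sam and Snowden \cite{SS} through Koszul duality and Schur--Weyl duality, and the asymptotic statements of Theorem \ref{thmC} are close in spirit to their results.
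\end{remark}

\subsection{Organization}

Section 2 fixes notation and recalls the Koszul complex. In Section 3 we decompose the Koszul complex into shift complexes. Section 4 compares the shift complex with local cohomology and proves Theorems \ref{thmA} and \ref{thmB}. Section 5 contains the remaining proofs, together with the examples showing that our statements are optimal.

\section{Preliminaries}

\subsection{Basic notions}

We write $\C=\FI_G$. Its objects are the finite sets, and a morphism $S\to T$ is a pair $(f,g)$ consisting of an injection $f:S\to T$ and a labelling $g:S\to G$. Composition is $(f,g)\circ(f',g')=(ff',\,x\mapsto g'(x)g(f'(x)))$. An injection is regarded as a morphism with all labels equal to $1$. A \textbf{$\C$-module} is a functor $V$ from $\C$ to $k$-modules. We put $V_n=V([n])$ and $\deg V=\sup\{n\mid V_n\neq0\}$, with $\sup\emptyset=-\infty$ and $\inf\emptyset=\infty$.

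For a $kG_m$-module $W$, let $M(W)=k[\Hom_\C([m],\bullet)]\otimes_{kG_m}W$, and let $M(m)=M(kG_m)$. Direct sums of modules $M(m)$ are called \textbf{free}. The \textbf{shift} of $V$ is $\Sigma V(S)=V(S\sqcup\{*\})$. Inclusions induce a natural map $\tau_V:V\to\Sigma V$, whose cokernel is the \textbf{derivative} $DV$. We write $H_i^{D^a}$ for the left derived functors of $D^a$. Sorting the morphisms $[m]\to S\sqcup\{*\}$ by the preimage of $*$ and its label shows that, if $V$ is free, then $\tau_V$ is split injective and $DV$ is free.

An element of $V$ is \textbf{torsion} if some morphism kills it. The torsion elements form a submodule $H^0_\mi(V)$. The \textbf{local cohomology} functors $H^i_\mi$ are the right derived functors of $H^0_\mi$ on the category of all $\C$-modules.

\begin{lemma}\label{socle}
If $U$ is a torsion module and $U_d\neq0$, then $(\ker\tau_U)_\ell\neq0$ for some $\ell\geqslant d$.
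\end{lemma}

\begin{proof}
The group $G_m$ acts transitively on $\Hom_\C([d],[m])$, so a nonzero $x\in U_d$ is killed by some inclusion $[d]\subset[m]$. Take its last nonzero image along $[d]\subset[d+1]\subset\cdots$.
\end{proof}

In particular, the degree of a torsion module is its torsion degree in the sense of \cite{LR}.

Let $H_0(V)_n$ be the quotient of $V_n$ by the images of all $V_m$ with $m<n$. The \textbf{homology} functors $H_i$ are the left derived functors of $H_0$, and $V$ is \textbf{homology acyclic} if $H_i(V)=0$ for all $i\geqslant1$. Each $M(W)$ is homology acyclic, since $M$ is exact, preserves projectives, and satisfies $H_0(M(W))=W$. In the setting of \eqref{LRthm}, homology acyclic means the same as $\sharp$-filtered \cite[Theorem 1.3]{LY}, \cite[Theorem B]{R}. The following definitions therefore extend those of \cite{LR}.

\begin{definition}\label{invariants}
Regard $kG_s$ as a $\C$-module concentrated in degree $s$, and let $k\C/\mi=\bigoplus_skG_s$. We set
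\begin{align*}
\reg(V)&=\sup\{\deg H_i(V)-i\mid i\geqslant1\},\\
N(V)&=\inf\{b\geqslant0\mid\Sigma^bV\text{ is homology acyclic}\},\\
\depth(V)&=\inf\{a\geqslant 0\mid H_1^{D^{a+1}}(V)\neq0\},\\
\cdepth(V)&=\inf\{i\mid\Ext^i(k\C/\mi,V)\neq0\}.
\end{align*}
\end{definition}

\subsection{The Koszul complex}

We have $\Sigma^aV(S)=V(S\sqcup[a])$, so each injection $[a]\to[b]$ induces a natural transformation $\Sigma^a\to\Sigma^b$.

\begin{definition}
A \textbf{complex of shifts} is a cochain complex of functors $X=(X^{(p)})_{p\geqslant0}$ whose terms are finite direct sums of powers of $\Sigma$, and whose differentials are matrices of integer combinations of the above transformations. The \textbf{product} $XY$ is the total complex of the composites $X^{(p)}Y^{(q)}$, with differential $d_XY+(-1)^pXd_Y$. We write $X^n$ for the $n$-fold product.

Let $\bS$ be $\Sigma$ placed in degree $1$, and let $\bK$ be $\tau:\mathrm{Id}\to\Sigma$ in degrees $0$ and $1$.
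\end{definition}

Exchanging the two blocks of added points, with the sign $(-1)^{pq}$ on $X^{(p)}Y^{(q)}$, gives an isomorphism
\begin{equation}\label{symmetry}
XY\cong YX .
\end{equation}

For a finite set $A$, let $\det(A)$ be the top exterior power of $\Z^A$. The \textbf{Koszul complex} $K_n(V)$ is the complex of $kG_n$-modules with terms
\[
K_n^a(V)=\bigoplus_{S\subseteq[n],\ |S|=a}V(S)\otimes\det([n]\setminus S)\cong V_a\star\sgn_{n-a}.
\]
Its differential is the sum over $x\notin S$ of the map $V(S)\to V(S\cup\{x\})$ tensored with contraction by $x$. After a choice of signs on the summands, its underlying complex of $k$-modules is $(\bK^nV)_0$. The next lemma is well known for $\FI$; see \cite{CE,GL}.

\begin{lemma}\label{koszul}
There are natural isomorphisms $H^r(\bK^nV)\cong H^{D^n}_{n-r}(V)$ of $\C$-modules and $H^r(K_n(V))\cong H_{n-r}(V)_n$ of $kG_n$-modules.
\end{lemma}

\begin{proof}
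For $r=n$ both statements follow from the definitions. The two complexes are exact functors of $V$, so it suffices to show that they have no cohomology below degree $n$ when $V$ is free. Whenever $\tau_V$ is injective, $\bK V\to DV[-1]$ is a quasi-isomorphism, and hence
\begin{equation}\label{reduce}
H^r(\bK^nV)\cong H^{r-1}(\bK^{n-1}DV).
\end{equation}
As $D$ preserves free modules, the claim follows by induction on $n$.
\end{proof}

\section{The Shift Complex}

\subsection{The shift complex and its truncations}

\begin{definition}
The \textbf{shift complex} $\bA$ has terms $\bA^{(j)}=\Sigma^j$ for $j\geqslant0$, and differential
\[
\partial^j=\sum_{u=0}^j(-1)^u\,\Sigma^u\tau\Sigma^{j-u}:\Sigma^j\to\Sigma^{j+1}.
\]
The $u$-th summand is induced by the increasing injection $[j]\to[j+1]$ which omits $u+1$, so $\partial^{j+1}\partial^j=0$. We put $B^j(V)=H^j(\bA V)$, which is zero for $j<0$. For $h\geqslant-1$, let $\bA_h$ be the quotient of $\bA$ by its terms of degree $>h$.
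\end{definition}

Thus $\bA_{-1}=0$, $\bA_0=\mathrm{Id}$ and $\bA_1=\bK$. A short exact sequence of modules gives a long exact sequence for the functors $B^j$. We have $B^0(V)=\ker\tau_V$, and \eqref{symmetry} gives
\begin{equation}\label{Bshift}
B^j(\Sigma V)\cong\Sigma B^j(V),\qquad H^r(\bA\bS^\ell V)\cong\Sigma^\ell B^{r-\ell}(V).
\end{equation}

The following lemma is modelled on the Clebsch--Gordan rule for $\mathfrak{sl}_2$.

\begin{lemma}\label{CG}
There are chain maps $\alpha:\bA\to\bA\bK$ and $\beta:\bA\bS\to\bA\bK$ with the following properties.
\begin{enumerate}
\item The map $(\alpha,\beta):\bA\oplus\bA\bS\to\bA\bK$ is an isomorphism.
\item For each $h\geqslant0$ there is an exact sequence of complexes
\[
0\to\bA_{h+1}\xrightarrow{\alpha_h}\bA_h\bK\xrightarrow{\pi_h}\bA_{h-1}\bS\to0,
\]
where $\alpha_h$ is induced by $\alpha$, and the composite $\bA\bS\xrightarrow{\beta}\bA\bK\to\bA_h\bK\xrightarrow{\pi_h}\bA_{h-1}\bS$ is the truncation map.
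\end{enumerate}
\end{lemma}

\begin{proof}
In degree $j\geqslant1$ the complex $\bA\bK$ is $\bA^{(j)}\bK^{(0)}\oplus\bA^{(j-1)}\bK^{(1)}=\Sigma^j\oplus\Sigma^j$. Write $\partial=\partial^j$ and $\partial'=\partial^{j-1}\Sigma$; the latter is the differential of $\bA\bS$. Since $\partial-\partial'=(-1)^j\Sigma^j\tau$, the differential of $\bA\bK$ is
\[
(x,y)\mapsto\bigl(\partial x,\ \partial x+\partial'(y-x)\bigr).
\]
In degree $0$ it is $x\mapsto(\tau x,\tau x)$. We therefore obtain chain maps $\alpha$, $\beta$ and $\pi:\bA\bK\to\bA\bS$ by setting
\[
\alpha(x)=(x,x),\qquad\beta(y)=(0,y),\qquad\pi(x,y)=y-x
\]
in positive degrees, and $\alpha=\mathrm{id}$ in degree $0$. Statement (1) is now clear, as is $\pi\beta=\mathrm{id}$.

The complex $\bA_h\bK$ retains the coordinate $x$ in degrees $\leqslant h$, and the coordinate $y$ in degrees $\leqslant h+1$. The complex $\bA_{h-1}\bS$ lives in degrees $1,\dots,h$. Hence $\alpha$ and $\pi$ descend to maps $\alpha_h$ and $\pi_h$. Exactness in degrees $1,\dots,h$ is read off from the formulas. In degrees $0$ and $h+1$ the map $\alpha_h$ is the identity and the third term is zero.
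\end{proof}

\subsection{Decomposing the Koszul complex}

\begin{theorem}\label{decomp}
For each $n\geqslant0$ there is a chain map
\[
\Phi_n:\bigoplus_{0\leqslant\ell\leqslant n/2}(\bA\bS^\ell)^{\oplus c(n,\ell)}\longrightarrow\bK^n
\]
which is surjective in every degree, and bijective in every degree $j$ with $2j\leqslant n+1$.
\end{theorem}

\begin{proof}
We prove a more general statement. For $h,n\geqslant0$, consider the walks $w$ on the nonnegative integers which start at $h$ and take $n$ steps $\pm1$. Let $\ell(w)$ be the number of steps $-1$, and set
\[
\bP_{h,n}=\bigoplus_w\bA\bS^{\ell(w)},\qquad\bP_{-1,n}=0 .
\]
We claim that there is a chain map $\phi_{h,n}:\bP_{h,n}\to\bA\bK^n$ whose truncation $\overline\phi_{h,n}:\bP_{h,n}\to\bA_h\bK^n$ is surjective in every degree, and bijective in degree $j$ when $2j\leqslant h+n+1$. The theorem is the case $h=0$: by the reflection principle, there are $c(n,\ell)$ walks starting at $0$ with $\ell(w)=\ell\leqslant n/2$, and none with $\ell(w)>n/2$.

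We argue by induction on $n$. For $n=0$ take the identity, noting that $2j\leqslant h+1$ implies $j\leqslant h$. For $n\geqslant1$, sorting walks by their first step gives
\[
\bP_{h,n}=\bP_{h+1,n-1}\oplus\bP_{h-1,n-1}\bS .
\]
Define $\phi_{h,n}$ on the two summands by
\begin{gather*}
\bP_{h+1,n-1}\xrightarrow{\phi_{h+1,n-1}}\bA\bK^{n-1}\xrightarrow{\alpha\bK^{n-1}}\bA\bK^n,\\
\bP_{h-1,n-1}\bS\xrightarrow{\phi_{h-1,n-1}\bS}\bA\bK^{n-1}\bS\cong\bA\bS\bK^{n-1}\xrightarrow{\beta\bK^{n-1}}\bA\bK^n .
\end{gather*}
The isomorphism here comes from $\bK^{n-1}\bS\cong\bS\bK^{n-1}$, so it commutes with truncation of the factor $\bA$. By Lemma \ref{CG}(2) we have a commutative diagram with exact rows
\[
\begin{CD}
0@>>>\bP_{h+1,n-1}@>>>\bP_{h,n}@>>>\bP_{h-1,n-1}\bS@>>>0\\
@. @VV{\overline\phi_{h+1,n-1}}V @VV{\overline\phi_{h,n}}V @VVV @.\\
0@>>>\bA_{h+1}\bK^{n-1}@>>>\bA_h\bK^n@>>>\bA_{h-1}\bS\bK^{n-1}@>>>0.
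\end{CD}
\]
The right column is zero if $h=0$, and otherwise is $\overline\phi_{h-1,n-1}\bS$ followed by an isomorphism. Both outer maps are thus surjective. The left one is bijective in degree $j$ when $2j\leqslant(h+1)+(n-1)+1$, and the right one when $2(j-1)\leqslant(h-1)+(n-1)+1$. Each condition reads $2j\leqslant h+n+1$, so the snake lemma completes the induction.
\end{proof}

If $n\geqslant2r+1$, then $\Phi_n$ is bijective in degrees $\leqslant r+1$. Lemma \ref{koszul} and \eqref{Bshift} now give the following.

\begin{corollary}\label{universal}
For $n\geqslant2r+1$ there is a natural isomorphism of $\C$-modules
\[
H^{D^n}_{n-r}(V)\cong\bigoplus_{\ell=0}^r\bigl(\Sigma^\ell B^{r-\ell}(V)\bigr)^{\oplus c(n,\ell)} .
\]
Its value on the empty set is the isomorphism \eqref{formula}.
\end{corollary}

\begin{corollary}\label{acyclic}
The following are equivalent:
\begin{enumerate}
\item $B^j(V)=0$ for all $j$;
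\item $H^r(\bK^nV)=0$ whenever $r<n$;
\item $V$ is homology acyclic.
\end{enumerate}
\end{corollary}

\begin{proof}
Assume (1). Then $\tau_V$ is injective, and $\Sigma V$ satisfies (1) by \eqref{Bshift}. Hence so does $DV$, and (2) follows from \eqref{reduce} by induction on $n$. Lemma \ref{koszul} shows that (2) implies (3). Finally, put $r=j+\ell$. By Corollary \ref{universal}, $B^j(V)_\ell$ is a summand of $H_{r+1}(V)_{2r+1}$, so (3) implies (1).
\end{proof}

\begin{example}
Let $k=\Z$, $G=1$ and $r\geqslant1$. Put $V(S)=\det(S)$ if $|S|\in\{r-1,r\}$ and $V(S)=0$ otherwise, with $S\subset S\cup\{x\}$ acting by $\omega\mapsto x\wedge\omega$. The one differential of $(\bA V)_\ell$ is multiplication by $\pm(r-\ell)$, so $B^{r-\ell}(V)_\ell=\Z/(r-\ell)$. Up to sign, the differential of $K_n(V)$ is the inclusion matrix of $(r-1)$-subsets against $r$-subsets of $[n]$. For $n\geqslant 2r+1$ its cokernel is therefore $\bigoplus_{\ell=0}^r(\Z/(r-\ell))^{\oplus c(n,\ell)}$, in agreement with Wilson's diagonal form \cite{W}.
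\end{example}

\section{Local Cohomology}

\subsection{Injective modules}

For a $k$-module $E$ and $m\geqslant0$, define a $\C$-module by
\[
J_m(E)(S)=\Map(\Hom_\C(S,[m]),E).
\]
Then $\Hom(V,J_m(E))\cong\Hom_k(V_m,E)$. A module $\prod_{m\geqslant 0}J_m(E_m)$, with every $E_m$ injective, will be called a \textbf{standard injective}. By the adjunction such a module is injective, and every $\C$-module embeds in one.

The next lemma is a labelled form of Farmer's theorem on injective words \cite{F}. We include a proof, which follows a known pattern (compare \cite{G}).

\begin{lemma}\label{words}
We have $B^j(J_m(E))_\ell=0$ unless $j+\ell=m$.
\end{lemma}

\begin{proof}
For a finite set $A$, let $W_j(A)$ be the free abelian group on the words $(a_1,g_1)\cdots(a_j,g_j)$, where the $a_i\in A$ are distinct and $g_i\in G$. The empty word is allowed. The alternating sum of the deletions makes $W(A)$ a chain complex in degrees $0,\dots,|A|$, and
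\[
(\bA J_m(E))_\ell\cong\prod_{u\in\Hom_\C([\ell],[m])}\Hom_\Z\bigl(W([m]\setminus\im u),E\bigr).
\]
By the universal coefficient theorem it is enough to show that $H_j(W(A))=0$ for $j<|A|$.

We use induction on $|A|$, the case $A=\emptyset$ being trivial. Pick $a\in A$. The quotient $W(A)/W(A\setminus\{a\})$ has as a basis the words involving $a$. Filter it by the number $p$ of letters preceding $a$. Up to the sign of the differential, the $p$-th graded piece is a direct sum of complexes $W(A')$ with $|A'|=|A|-p-1$, shifted up by $p+1$. The quotient therefore has no homology below degree $|A|$, and $H_j(W(A\setminus\{a\}))\to H_j(W(A))$ is onto for $j<|A|$. This map is also zero, because $w\mapsto(a,1)w$ is a null-homotopy of the inclusion.
\end{proof}

\begin{lemma}\label{quotient}
If $I$ is a standard injective, then $B^j(I/H^0_\mi(I))=0$ for all $j$.
\end{lemma}

\begin{proof}
Write $I=\prod_mJ_m(E_m)$. The module $J_m(E_m)$ vanishes in degrees $>m$. A morphism $S\to S'$ with $|S'|\leqslant m$ acts injectively on it, because every morphism $S\to[m]$ factors through it. Hence $H^0_\mi(I)=\bigoplus_mJ_m(E_m)$. The functor $B^j(\bullet)_\ell$ commutes with sums and products, and by Lemma \ref{words} only $m=j+\ell$ contributes to either. So $B^j(H^0_\mi(I))\to B^j(I)$ is an isomorphism for all $j$.
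\end{proof}

\subsection{Passing to the local cohomology complex}

Fix a module $V$ and a resolution $V\to I^\bullet$ by standard injectives. Put $T=H^0_\mi(I^\bullet)$, so that $H^q(T)=H^q_\mi(V)$. If $X$ is a complex of exact functors in nonnegative degrees, we write $XT$ for the total complex. There is a first quadrant spectral sequence
\begin{equation}\label{SS}
E_1^{p,q}=X^{(p)}H^q_\mi(V)\Longrightarrow H^{p+q}(XT).
\end{equation}

\begin{proposition}\label{compare}
The maps $V\to I^\bullet\leftarrow T$ induce isomorphisms $B^j(V)\cong H^j(\bA T)$ for all $j$, and $H^r(\bK^nV)\cong H^r(\bK^nT)$ for all $r<n$.
\end{proposition}

\begin{proof}
The map $XV\to XI^\bullet$ is a quasi-isomorphism for every complex of shifts $X$. Let $F=I^\bullet/T$. By Lemma \ref{quotient} and Corollary \ref{acyclic}, each $\bA F^q$ is exact, and each $\bK^nF^q$ is exact below degree $n$. As $F$ lies in nonnegative degrees, the total complex $\bA F$ is exact and $\bK^nF$ is exact below degree $n$. Now use the long exact sequences.
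\end{proof}

Taking $X=\bA$ in \eqref{SS} yields the spectral sequence \eqref{introSS}.

\begin{lemma}\label{corner}
Let $t,\ell\geqslant0$.
\begin{enumerate}
\item If $B^t(V)_\ell\neq0$, then $H^q_\mi(V)_{\ell+t-q}\neq0$ for some $q\leqslant t$.
\item If $H^q_\mi(V)_d=0$ whenever $q<t$ and $q+d\in\{t+\ell,t+\ell+1\}$, then
\[
B^t(V)_\ell\cong\ker\bigl(\tau:H^t_\mi(V)_\ell\to H^t_\mi(V)_{\ell+1}\bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (1) is immediate from \eqref{introSS}. The hypothesis of (2) says that $E_1^{p,q}=0$ when $q<t$ and $p+q\in\{t,t+1\}$. Thus $B^t(V)_\ell=E_\infty^{0,t}=E_2^{0,t}$, which is the stated kernel.
\end{proof}

\subsection{The proofs of Theorems \ref{thmA} and \ref{thmB}}

\begin{proof}[Proof of Theorem \ref{thmB}]
(1) Lemma \ref{corner}(1) gives $\deg B^i(V)+i\leqslant\rho_t(V)$ for $i\leqslant t$. We prove the opposite inequality by induction on $t$, starting from $\rho_{-1}=-\infty$. Suppose that $H^t_\mi(V)_d\neq0$ with $d+t>\rho_{t-1}(V)$. It is enough to show that $\deg B^t(V)\geqslant d$. By Lemma \ref{socle}, $\tau$ has a nonzero kernel on $H^t_\mi(V)_\ell$ for some $\ell\geqslant d$. Since $t+\ell>\rho_{t-1}(V)$, Lemma \ref{corner}(2) applies and gives $B^t(V)_\ell\neq0$.

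(2) Let $t=\inf\{i\mid H^i_\mi(V)\neq0\}$. By (1), $t=\inf\{i\mid B^i(V)\neq0\}$. Lemma \ref{koszul} and Proposition \ref{compare} give $H_1^{D^{a+1}}(V)\cong H^a(\bK^{a+1}T)$. By \eqref{SS}, this module is zero for $a<t$. For $a=t<\infty$ it is the kernel of $\tau$ on $H^t_\mi(V)$, which is nonzero by Lemma \ref{socle}. Thus $\depth(V)=t$.

Next, $\Hom(kG_s,V)=(\ker\tau_V)_s$, so $\cdepth(V)=0$ if and only if $t=0$. If $t>0$, then the injective hull $I$ of $V$ has no torsion, since $H^0_\mi(I)\cap V=0$. All the modules $\Ext^i(k\C/\mi,I)$ and $H^i_\mi(I)$ then vanish, so passing from $V$ to $I/V$ lowers both $\cdepth$ and $t$ by one. By induction on $a$, we have $\cdepth(V)\geqslant a$ if and only if $t\geqslant a$.

(3) By Corollary \ref{acyclic} and \eqref{Bshift}, $\Sigma^bV$ is homology acyclic if and only if all $B^j(V)$ vanish in degrees $\geqslant b$. By Lemma \ref{corner}(1), this holds if all $H^q_\mi(V)$ vanish in degrees $\geqslant b$. If they do not, let $t$ be least with $\deg H^t_\mi(V)\geqslant b$, and choose $\ell\geqslant b$ such that $\tau$ has a nonzero kernel on $H^t_\mi(V)_\ell$. The hypothesis of Lemma \ref{corner}(2) involves only $q<t$ and $d>\ell$, so it holds, and $B^t(V)_\ell\neq0$. The three conditions on $b$ are therefore equivalent.

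(4) The two suprema agree by (1). If $H_{n-r}(V)_n\neq0$ with $r<n$, then $H^r(\bK^nT)_0\neq0$, and \eqref{SS} shows that $H^q_\mi(V)_p\neq0$ for some $p+q=r$. Conversely, if $B^j(V)_\ell\neq0$, then $\reg(V)\geqslant j+\ell$ by Corollary \ref{universal}.
\end{proof}

Theorem \ref{thmA} is the case $e=0$ of the next proposition. The other cases are needed for Theorem \ref{thmD}.

\begin{proposition}\label{refined}
Let $n>r\geqslant0$ satisfy \eqref{range}. Then $B^{r-\ell}(V)_\ell=0$ whenever $2\ell>n+1$, and for each $e\geqslant0$ the map $\Phi_n$ induces an isomorphism
\[
H^{r-e}(K_n(\Sigma^eV))\cong\bigoplus_{0\leqslant\ell\leqslant n/2}\bigl(B^{r-e-\ell}(V)_{e+\ell}\bigr)^{\oplus c(n,\ell)} .
\]
\end{proposition}

\begin{proof}
Suppose that $H^q_\mi(V)_d\neq0$ and $q+d\leqslant r+1$. Theorem \ref{thmB} gives $d\leqslant r+1-\depth(V)$ and $d\leqslant N(V)-1$, whence $2d\leqslant n+1$. That is,
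\begin{equation}\label{vanish}
H^q_\mi(V)_d=0\quad\text{whenever } q+d\leqslant r+1\text{ and }2d>n+1 .
\end{equation}
The first claim now follows from Lemma \ref{corner}(1).

Let $Z=\ker\Phi_n$. By Theorem \ref{decomp}, each $Z^{(p)}$ is the kernel of a surjection of exact functors, and so is exact. Moreover $Z^{(p)}=0$ if $2p\leqslant n+1$, and $Z^{(p)}$ always embeds in a sum of copies of $\Sigma^p$. Applying \eqref{vanish} with $d=p+e$, we find that $(Z^{(p)}H^q_\mi(V))_e=0$ whenever $p+q\leqslant r-e+1$. By \eqref{SS}, the complex $(ZT)_e$ is exact in degrees $\leqslant r-e+1$. Hence $\Phi_n$ induces an isomorphism
\[
\bigoplus_{0\leqslant\ell\leqslant n/2}H^{r-e}(\bA\bS^\ell T)_e^{\oplus c(n,\ell)}\cong H^{r-e}(\bK^nT)_e .
\]
Proposition \ref{compare} and \eqref{symmetry} identify the two sides with those in the statement.
\end{proof}

\section{Applications and Optimality}

\subsection{The growth of the rows and the proof of Theorem \ref{thmC}}

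\begin{proof}[Proof of Theorem \ref{thmC}]
In the range of Theorem \ref{thmA}, the terms of $P_r(n)$ with $\ell>n/2$ vanish. Indeed, $c(n,\ell)=0$ if $2\ell=n+1$, and Proposition \ref{refined} covers $2\ell>n+1$. Thus $\dim H_{n-r}(V)_n=P_r(n)$.

The polynomial $c(x,\ell)$ has leading term $x^\ell/\ell!$, so
\[
g_r=\sup\{\ell\mid B^{r-\ell}(V)_\ell\neq0\}.
\]
In particular, $g_r\geqslant r-t$ if and only if $B^j(V)_{r-j}\neq0$ for some $j\leqslant t$. Statements (1), (2) and (3) are now the corresponding statements of Theorem \ref{thmB}. Under the hypothesis of (4), Lemma \ref{corner}(1) gives $B^{r-\ell}(V)_\ell=0$ for $\ell>d$. Also $H^{r-d}_\mi(V)_{d+1}=0$, so Lemma \ref{corner}(2) gives $B^{r-d}(V)_d\cong H^{r-d}_\mi(V)_d$.
\end{proof}

\subsection{The group action and the proof of Theorem \ref{thmD}}

The map $\Phi_n$ is not equivariant. We use it only to count dimensions, which forces two equivariant spectral sequences to degenerate.

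\begin{proof}[Proof of Theorem \ref{thmD}]
Put $b_a=\dim B^{r-a}(V)_a$, so that $b_a=0$ if $2a>n+1$. Fix $e\in\{0,1\}$, and let $Y$ be the total complex of the double complex of $kG_n$-modules $K_n(\bA\Sigma^eV)$. As a complex of vector spaces, $Y\cong(\bA\bK^n\Sigma^eV)_0$. Iterating Lemma \ref{CG}(1) gives $\bA\bK^n\cong\bigoplus_a(\bA\bS^a)^{\oplus\binom na}$, and so
\begin{equation}\label{count}
\dim H^{r-e}(Y)=\sum_a\binom na b_{a+e}.
\end{equation}

Consider the first pages of the two spectral sequences of $Y$, in total degree $r-e$. In one of them the terms are $B^{r-e-a}(\Sigma^eV)_a\star\sgn_{n-a}$ for $a\geqslant 0$, and their dimensions add up to \eqref{count}. In the other the terms are $H^{r-e-j}(K_n(\Sigma^{e+j}V))$ for $j\geqslant0$. By Proposition \ref{refined}, their dimensions add up to
\[
\sum_{j\geqslant0}\ \sum_{\ell\leqslant n/2}c(n,\ell)\,b_{e+j+\ell}=\sum_ab_{a+e}\sum_{\ell\leqslant\min\{a,\,n/2\}}c(n,\ell).
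\]
This is again \eqref{count}, because the inner sum equals $\binom na$ when $2a\leqslant n+1$. All of these terms therefore survive unchanged, and computing $[H^{r-e}(Y)]$ in two ways gives
\[
\sum_{j\geqslant e}\bigl[H^{r-j}(K_n(\Sigma^jV))\bigr]=\sum_{a=0}^{r-e}\bigl[B^{r-e-a}(\Sigma^eV)_a\star\sgn_{n-a}\bigr].
\]
Subtract the identity for $e=1$ from the identity for $e=0$, and apply Lemma \ref{koszul} and \eqref{Bshift}.
\end{proof}

\subsection{Realizing tables and the proof of Theorem \ref{thmE}}

Pulling back along the functor $\FI_G\to\FI$ which forgets labels preserves finite generation, and does not change the complexes of $k$-modules $(\bA V)_\ell$ and $K_n(V)$. In the constructions below we may therefore take $G=1$.

\begin{proof}[Proof of Theorem \ref{thmE}]
A finitely generated module has finite regularity \cite[Theorem F]{LR}, so the conditions are necessary. For the converse, by taking direct sums, it suffices to find for given $j,\ell\geqslant0$ a finitely generated module $U$ with $\dim B^j(U)_\ell=1$ and all other $B^{j'}(U)_{\ell'}$ zero. We say that such a module has \emph{type} $(j,\ell)$.

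Let $X(S)\subseteq k[x_s\mid s\in S]$ be spanned by the products $\prod_{i=1}^\ell(x_{u_i}-x_{v_i})$ with $2\ell$ distinct indices. Then $X$ is an $\FI$-module with one generator. For $n\geqslant2\ell$, $X_n$ is the Specht module of shape $(n-\ell,\ell)$, which has dimension $c(n,\ell)$ over every field by the standard basis theorem \cite[\S8]{J}. Choose an integer $a\geqslant\max\{j+\ell,\,2\ell,\,\reg(X)\}$. Then $H^s(K_n(X))=0$ for all $s>a$ and all $n$.

Define a chain complex $L$ of $\FI$-modules by
\[
L_s(S)=\bigoplus_{A\subseteq S,\ |A|=s}X(A)^*\otimes\det(A).
\]
Its differential is the sum over $x\in A$ of the restriction $X(A)^*\to X(A\setminus\{x\})^*$ tensored with contraction by $x$. Up to signs $L([n])$ is dual to $K_n(X)$, so $L$ is exact at $L_s$ for $s>a$. Also $L_s\cong M(X_s^*\otimes\sgn)$. Thus $\cdots\to L_{a+1}\to L_a$ is a resolution of $U=\coker(L_{a+1}\to L_a)$ by homology acyclic modules. Since $H_0(L_s)$ is concentrated in degree $s$, it follows that $H_i(U)$ is $X_{a+i}^*\otimes\sgn$, concentrated in degree $a+i$. So $U$ has $P_a=c(x,\ell)$, and $P_r=0$ for $r\neq a$. The polynomials $c(x,0),c(x,1),\dots$ are linearly independent, and hence $U$ has type $(a-\ell,\ell)$.

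It remains to lower the first index from $a-\ell$ to $j$. Let $U$ have type $(j',\ell)$ with $j'>0$. Then $\ker\tau_U=B^0(U)=0$, so $U$ embeds in the finitely generated module $\Sigma^{\ell+1}U$. All the functors $B^i$ vanish on the latter by \eqref{Bshift}. The cokernel therefore has type $(j'-1,\ell)$.
\end{proof}

\subsection{Optimality}

In the next proposition both bounds in \eqref{range} equal $2m-1$.

\begin{proposition}\label{sharp}
Let $k$ and $G$ be arbitrary, let $t\geqslant0$ and $m\geqslant t+2$, and put $r=m+t-1$. There is a module $V$ with $\depth(V)=t$ and $N(V)=m+1$ for which \eqref{formula} fails for every $n$ with $r<n\leqslant2m-2$.
\end{proposition}

\begin{proof}
We may take $G=1$. Let $J=J_m(k)$, and let $V$ be the $t$-th syzygy of $J$ in a free resolution. By Corollary \ref{acyclic} we have $B^{j}(V)\cong B^{j-t}(J)$ for all $j$. Now $B^0(J)_m\neq0$, and $B^j(J)_\ell=0$ unless $j+\ell=m$ by Lemma \ref{words}. Theorem \ref{thmB} gives the stated depth and Nagpal number, and the right hand side of \eqref{formula} is zero. The left hand side is $H_{n-r+t}(J)_n\cong H^{m-1}(K_n(J))$.

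The group $\mathfrak S_m$ acts on the $\FI$-module $J_m(\Q)$ through its action on $[m]$. For $s\leqslant m$, $J_m(\Q)_s$ is the permutation representation on $\mathfrak S_m/\mathfrak S_{m-s}$. It contains the sign representation once if $s\in\{m-1,m\}$, and not at all otherwise. The sign-isotypic summand of $K_n(J_m(\Q))$ is thus a complex
\[
\Q^{\binom n{m-1}}\to\Q^{\binom nm}
\]
in degrees $m-1$ and $m$. For $m\leqslant n\leqslant2m-2$ the first dimension is the larger, so $H^{m-1}(K_n(J_m(\Z)))$ has positive rank. Being a bounded complex of finitely generated free abelian groups, $K_n(J_m(\Z))$ then has a direct summand $\Z$ concentrated in degree $m-1$. Tensoring with $k$ shows that $H^{m-1}(K_n(J))\neq0$.
\end{proof}

We end with the example which limits Theorems \ref{thmC} and \ref{thmD}.

\begin{example}\label{limits}
Let $k$ be a field and $G=1$, and write $J_m=J_m(k)$. Define $U$ and $U'$ by the exact sequences
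\[
0\to U\to J_1\to J_0\to0,\qquad0\to U'\to M(0)\to J_0\to0,
\]
so that $U$ is a copy of $k$ in degree $1$. Put $V=M(0)\oplus U$ and $V'=J_1\oplus U'$. For both modules, the only nonzero spaces $B^j(\bullet)_\ell$ are one dimensional and occur at $(j,\ell)=(0,1)$ and $(1,0)$. Both have Nagpal number $2$, so Theorem \ref{thmA} applies to all $n>r$. As $H_0(V)\cong H_0(V')$, we get $\dim H_i(V)_n=\dim H_i(V')_n$ for all $i$ and $n$. Yet the two sequences show that $H^1_\mi(V)=0$, while $H^1_\mi(V')\cong J_0$.

Suppose also that $k$ has characteristic $p>0$, and that $n$ is a positive multiple of $p$. Then $H_{n-1}(V)_n$ is the sign twist of the permutation module $k^n$, and is indecomposable. On the other hand, $H_{n-1}(V')_n$ is a direct sum of modules of dimensions $n-1$ and $1$.
\end{example}

\end{document}
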